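\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{esint}
\usepackage{enumerate}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bddlin}{\mathscr{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

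\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A direct proof of Schatten characterisations]{A direct proof of the two-measure\\ Schatten characterisation of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Commutator, Schatten class, doubling measure, finite-rank approximation}
\subjclass[2020]{42B20, 42B35, 46E36, 47B10, 47B47}

\begin{abstract}
Hyt\"onen [arXiv:2604.22474] described the Schatten class properties of a singular integral commutator $[b,T]$ on $L^2(\mu)$ by Besov and Sobolev norms of $b$ with respect to a second, $A_\infty$-equivalent measure $\nu$. His proof reduces the problem to a one-measure theory which rests on the dyadic representation theorem.

We give a short proof of the whole theorem, including its one-measure case, from textbook tools. The measure is changed by a telescoping sum at Lebesgue points, which also shows that the $A_\infty$ condition can be weakened to mutual absolute continuity. The singular values are bounded by one explicit finite-rank approximation of the kernel, which covers all exponents and all $A_2$ weights at once. No representation theorem, paraproducts, adjacent dyadic systems, or reverse H\"older inequalities are used.
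\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a singular integral $T$, the decay of the singular values of the commutator
\begin{equation*}
  [b,T]f=bTf-T(bf)
\end{equation*}
reflects the smoothness of $b$. On $\R^d$ with $d\geq2$, membership in the Schatten class $S^p$ corresponds to a Besov condition if $p>d$ and forces $b$ to be constant if $p\leq d$ \cite{JW}, while the weak class $S^{d,\infty}$ corresponds to $\nabla b\in L^d$ \cite{CST,RS}. Hyt\"onen \cite{Hyt:Sp}, using joint work with Korte \cite{HK:W1p}, carried this picture over to metric measure spaces. To include the results of Fan, Li, Sukochev, and Zanin \cite{FLSZ} on Bessel--Riesz transforms, he then proved a version with two measures, one for the operator and one for the function spaces \cite[Theorem 1.4]{Hyt:Osc}. Our aim is a simpler proof of this last theorem.

The argument of \cite{Hyt:Osc} passes through the oscillatory norms of Definition \ref{def:Osc}:
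\begin{equation}\label{eq:chain}
  \Norm{[b,T]}{S^{p,q}}\sim\Norm{b}{\Osc^{p,q}(\mu)}\sim\Norm{b}{\Osc^{p,q}(\nu)}
  \sim\text{a Besov or Sobolev norm of }b.
\end{equation}
The middle step is derived there from a reverse H\"older inequality, adjacent dyadic systems, and a John--Nirenberg type theorem of \cite{Hyt:Sp}. The outer steps, which hold most of the difficulty, are quoted from \cite{Hyt:Sp,HK:W1p}. In particular, the upper bound for $[b,T]$ is obtained in \cite{Hyt:Sp}, as in \cite{WZ} on $\R^d$ and more recently in \cite{HQ}, by representing $T$ through random dyadic shifts and paraproducts and estimating the commutator of each. A much simpler route to the critical upper bound has since been found in \cite{Hyt:Asymp}, for the case $\mu=\nu$ and $d>2$.

We prove all three steps of \eqref{eq:chain} directly. The only geometric input for the middle one is the condition
\begin{equation}\label{eq:perfect}
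  \text{for all $x\in X$ and $r>0$, there is $y\in X$ with $\rho(x,y)\sim r$,}
\end{equation}
which is part of the definition of a non-degenerate kernel. The following estimate changes the measure and the exponent of integrability at the same time.

\begin{proposition}\label{prop:change}
Let $(X,\rho)$ be a metric space satisfying \eqref{eq:perfect}, and let $\tau,\tau'$ be doubling measures with $\tau'\ll\tau$. Let $p\in(1,\infty)$, $q\in[1,\infty]$, and $r\in[1,\infty)$. Then every $b\in\Osc^{p,q}(\tau)$ satisfies
\begin{equation*}
  \BNorm{\Big\{\Big(\fint_{B_Q}\abs{b-\ave{b}^\tau_{B_Q}}^r\ud\tau'\Big)^{\frac1r}\Big\}_{Q\in\mathscr D}}{\ell^{p,q}}
  \lesssim\Norm{b}{\Osc^{p,q}(\tau)}.
\end{equation*}
In particular, $\Norm{b}{\Osc^{p,q}(\tau)}\sim\Norm{b}{\Osc^{p,q}(\tau')}$ if $\tau$ and $\tau'$ have the same null sets.
\end{proposition}

Here and below, the norm of an object outside the space in question is infinite. Applied to the measures $w^{\pm1}\ud\mu$, Proposition \ref{prop:change} also takes the place of weighted norm inequalities in our proof of the first step of \eqref{eq:chain}. The statement of that step is from \cite[Proposition 1.26]{Hyt:Sp}:

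\begin{proposition}\label{prop:comm}
Let $\mu$ be a doubling measure on $(X,\rho)$, and let $T\in\bddlin(L^2(\mu))$ have a non-degenerate standard kernel of H\"older exponent $\eta$. Let $w\in A_2(\mu)$, $p\in(1,\infty)$, and $q\in[1,\infty]$. Then all measurable $b:X\to\C$ satisfy
\begin{equation}\label{eq:lower}
  \Norm{b}{\Osc^{p,q}(\mu)}\lesssim\Norm{[b,T]}{S^{p,q}(L^2(w))}.
\end{equation}
Suppose in addition that, for some $d>0$ and all $0<r\leq R<\infty$,
\begin{equation}\label{eq:sep}
  \text{an $r$-separated set in a ball of radius $R$ has at most $C(R/r)^d$ points.}
\end{equation}
Then
\begin{equation}\label{eq:upper}
  \Norm{[b,T]}{S^{p,q}(L^2(w))}\lesssim\Norm{b}{\Osc^{p,q}(\mu)}
  \qquad\text{if}\quad\frac1p<\frac12+\frac\eta d.
\end{equation}
\end{proposition}

For \eqref{eq:upper}, we cut the kernel of $[b,T]$ into Whitney blocks and list them by size. Given $n$, we discard all blocks after the $n$th, and approximate the $i$th block, $i\leq n$, by an operator of rank about $(n/i)^\gamma$, where $\gamma<1$. This is done by making the kernel of $T$ piecewise constant in one variable. The total rank is $O(n)$, and the errors are orthogonal in $S^2$ because the blocks are disjoint. The two terms in the threshold $\frac12+\frac\eta d$ come from the Hilbert--Schmidt norm and from the H\"older continuity, respectively.

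Together with a direct treatment of the last step of \eqref{eq:chain}, this gives:

\begin{theorem}\label{thm:main}
Let $d\in[1,\infty)$ and let $(X,\rho)$ be a metric space. Assume that
\begin{enumerate}[\rm(i)]
  \item\label{it:null} $\mu$ and $\nu$ are doubling measures on $X$ with the same null sets;
  \item $X$ satisfies \eqref{eq:sep};
  \item $T\in\bddlin(L^2(\mu))$ has a non-degenerate standard kernel of H\"older exponent $\eta>(1-\frac d2)_+$.
\end{enumerate}
Let $b:X\to\C$ be measurable.
\begin{enumerate}[\rm(1)]\setcounter{enumi}{-1}
  \item\label{it:B} For $p\in(d,\infty)$,
\begin{equation*}
  \Norm{[b,T]}{S^p(L^2(\mu))}^p\sim\Norm{b}{\dot B^p(\nu)}^p
  :=\iint_{X\times X}\frac{\abs{b(x)-b(y)}^p}{\nu(B(x,\rho(x,y)))^2}\ud\nu(x)\ud\nu(y).
\end{equation*}
  \item\label{it:BA} For $p\in(d,\infty)$ and Ahlfors $d$-regular $\nu$,
\begin{equation*}
  \Norm{[b,T]}{S^p(L^2(\mu))}^p\sim
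  \iint_{X\times X}\frac{\abs{b(x)-b(y)}^p}{\rho(x,y)^{2d}}\ud\nu(x)\ud\nu(y).
\end{equation*}
  \item\label{it:const} Let $d>1$, and let $\nu$ have lower dimension $d$ and support the $(1,d)$-Poincar\'e inequality. For each $p\in(0,d]$, we have $[b,T]\in S^p(L^2(\mu))$ if and only if $b$ is constant a.e.
  \item\label{it:Sob} Let $d>1$, and let $\nu$ be Ahlfors $d$-regular and support the $(1,s)$-Poincar\'e inequality for some $s\in[1,d)$. Then
\begin{equation*}
  \Norm{[b,T]}{S^{d,\infty}(L^2(\mu))}\sim\Norm{b}{\dot M^{1,d}(\nu)}.
\end{equation*}
  \item\label{it:w} For every $w\in A_2(\mu)$, the same statements hold for the Schatten classes over $L^2(w)=L^2(w\ud\mu)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In place of equality of the null sets, \cite[Theorem 1.4]{Hyt:Osc} assumes the $A_\infty$ relation: for some $\eps,\eps'\in(0,1)$, all balls $B$, and all measurable $E\subseteq B$,
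\begin{equation*}
  \mu(E)\leq\eps\mu(B)\quad\Rightarrow\quad\nu(E)\leq(1-\eps')\nu(B).
\end{equation*}
This implies \eqref{it:null}. Indeed, if $\mu(E)=0$, then $\nu(E\cap B)\leq(1-\eps')\nu(B)$ for all balls, so $E$ has no $\nu$-density points and $\nu(E)=0$. If $\nu(E)=0$, the contrapositive gives $\mu(B\setminus E)>\eps\mu(B)$ for all balls, and likewise $\mu(E)=0$. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.4]{Hyt:Osc}. Recall that a doubling weight need not be in $A_\infty$ \cite{FM}.
\end{remark}

Section \ref{sec:basic} contains the definitions and lists the results that we use without proof. Propositions \ref{prop:change} and \ref{prop:comm} are proved in Sections \ref{sec:change} and \ref{sec:comm}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Several ingredients are adapted from earlier work, above all that of Rochberg and Semmes \cite{RS} and of Bonk and Saksman \cite{BS}; Section \ref{sec:comments} says which.

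\section{Basic definitions}\label{sec:basic}

A Borel measure $\tau$ on $(X,\rho)$ is doubling if $0<\tau(B(x,2r))\lesssim\tau(B(x,r))<\infty$ for all balls. We write $\ave{f}^\tau_E=\fint_E f\ud\tau$ for averages, and $M_\tau$ for the non-centred Hardy--Littlewood maximal operator. Implied constants never depend on $b$.

\begin{definition}
For a bounded operator $A$ on a Hilbert space and $n\geq0$, let $a_n(A)$ be its distance from the operators of rank at most $n$. Then $\Norm{A}{S^{p,q}}:=\Norm{(a_n(A))_{n\geq0}}{\ell^{p,q}}$ and $S^p:=S^{p,p}$.
\end{definition}

\begin{definition}
Let $V(x,y):=\mu(B(x,\rho(x,y)))$. An operator $T\in\bddlin(L^2(\mu))$ has a standard kernel $K$ of H\"older exponent $\eta\in(0,1]$ if $Tf(x)=\int K(x,y)f(y)\ud\mu(y)$ for a.e.\ $x\notin\supp f$, where $\abs{K(x,y)}\lesssim V(x,y)^{-1}$ and
\begin{equation}\label{eq:Holder}
  \abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}
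  \lesssim\frac{1}{V(x,y)}\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)^\eta
\end{equation}
whenever $\rho(x,x')/\rho(x,y)$ is below a fixed threshold. The kernel is non-degenerate if, for all $x\in X$ and $r>0$, some $y$ with $\rho(x,y)\sim r$ satisfies $\abs{K(x,y)}+\abs{K(y,x)}\gtrsim V(x,y)^{-1}$.
\end{definition}

\begin{definition}
A positive function $w$ is in $A_2(\mu)$ if the measures $\ud\omega:=w\ud\mu$ and $\ud\sigma:=w^{-1}\ud\mu$ satisfy $\omega(B)\sigma(B)\lesssim\mu(B)^2$ for all balls $B$.
\end{definition}

The opposite bound follows from Cauchy--Schwarz, so that
\begin{equation}\label{eq:A2}
  \omega(B)\sigma(B)\sim\mu(B)^2.
\end{equation}
Hence $\omega(2B)\sigma(2B)\lesssim\omega(B)\sigma(B)$, and both $\omega$ and $\sigma$ are doubling. We need nothing else about weights. The dual of $L^2(w)=L^2(\omega)$ is $L^2(\sigma)$ under $\pair{f}{g}:=\int fg\ud\mu$.

\begin{definition}
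Given a measurable $b:X\to\C$, call $f$ a test function if $f$ and $bf$ are bounded and have bounded support. Such functions are dense in $L^2(\omega)$ and in $L^2(\sigma)$. For test functions $f,g$, let
\begin{equation*}
  \pair{[b,T]f}{g}:=\pair{Tf}{bg}-\pair{T(bf)}{g}.
\end{equation*}
We write $[b,T]\in S^{p,q}(L^2(w))$ if this form is given by an operator in that class.
\end{definition}

The form does not change if a constant is added to $b$. If the supports of $f$ and $g$ are at positive distance, then
\begin{equation}\label{eq:off}
  \pair{[b,T]f}{g}=\iint(b(x)-b(y))K(x,y)f(y)g(x)\ud\mu(y)\ud\mu(x).
\end{equation}

\begin{definition}
Let $X$ be unbounded, as it is under \eqref{eq:perfect}. A doubling measure $\nu$ has lower dimension $d$ if $\nu(B(x,r))\lesssim(r/R)^d\nu(B(x,R))$ for all $x$ and $0<r\leq R$. It is Ahlfors $d$-regular if this holds with ``$\sim$''. The latter is equivalent to $\nu(B(x,r))\sim r^d$, since $\nu(B(x,R))\sim\nu(B(x_0,R))$ for $R>\rho(x,x_0)$.
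\end{definition}

\begin{definition}
The measure $\nu$ supports the $(1,s)$-Poincar\'e inequality if, for some $\Lambda\geq1$, all balls, and all Lipschitz $f:X\to\R$,
\begin{equation*}
  \fint_{B(x,r)}\abs{f-\ave{f}^\nu_{B(x,r)}}\ud\nu
  \lesssim r\Big(\fint_{B(x,\Lambda r)}(\lip f)^s\ud\nu\Big)^{\frac1s},
\end{equation*}
where $\lip f(y):=\liminf_{t\to0}t^{-1}\sup_{\rho(y,z)\leq t}\abs{f(y)-f(z)}$. (This is the usual form, as in \cite{Hyt:Sp}. The omission of the factor $r$ in \cite{Hyt:Osc} is evidently a misprint.)
\end{definition}

\begin{definition}
The Haj\l{}asz--Sobolev norm $\Norm{b}{\dot M^{1,d}(\nu)}$ is the infimum of $\Norm{h}{L^d(\nu)}$ over all $h\geq0$ such that
\begin{equation}\label{eq:Hajlasz}
  \abs{b(x)-b(y)}\leq\rho(x,y)(h(x)+h(y))\qquad\text{for a.e. }x,y\in X.
\end{equation}
\end{definition}

We use the following standard facts without proof.
\begin{enumerate}[\rm(F1)]
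  \item \emph{Dyadic cubes} \cite{Christ}, \cite[Theorem 2.2]{HK:12}. If $X$ carries a doubling measure, there are $\delta\in(0,\frac14]$ and Borel partitions $\mathscr D_k$ of $X$, $k\in\Z$, such that $\mathscr D_{k+1}$ refines $\mathscr D_k$ and each $Q\in\mathscr D_k$ satisfies $B(z_Q,\frac13\delta^k)\subseteq Q\subseteq B(z_Q,2\delta^k)$ for some $z_Q$.
  \item \emph{Maximal functions} \cite[Chapters 1--2]{Heinonen}. For doubling $\tau$, the Lebesgue differentiation theorem holds, and $M_\tau$ is bounded on $L^p(\tau)$ for $p>1$.
  \item \emph{Lorentz spaces} \cite[Chapter 4]{BSh}. Let $p\in(1,\infty)$ and $q\in[1,\infty]$. Then $\Norm{\alpha}{\ell^{p,q}}$ is comparable to the norm $\sup\sum_i\abs{\alpha_i\lambda_i}$, where $\lambda$ runs over the finitely supported sequences with $\Norm{\lambda}{\ell^{p',q'}}\leq1$. A sublinear operator bounded on every $\ell^t$, $1<t<\infty$, is bounded on $\ell^{p,q}$.
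  \item \emph{Singular values} \cite[Chapters II--III]{GK}. We have $a_{m+n}(A+U)\leq a_m(A)+a_n(U)$, the $S^2$ norm is the Hilbert--Schmidt norm, and $\abs{\tr(AU)}\leq\sum_na_n(A)a_n(U)$ for compact $A$ and finite-rank $U$.
\end{enumerate}

Let $\mathscr D$ be the disjoint union of the $\mathscr D_k$, and let $\ell(Q):=\delta^k$ for $Q\in\mathscr D_k$. For cubes, the notation $R\subseteq Q$ includes the requirement $\ell(R)\leq\ell(Q)$. Let $B_Q:=B(z_Q,c\ell(Q))$ with a fixed $c\geq8$, so large that \eqref{eq:Holder} applies when $\rho(x,x')\leq\frac{2}{c-2}\rho(x,y)$. Since $2c\delta+2\leq c$,
\begin{equation}\label{eq:nested}
  B_Q\subseteq B_R\qquad\text{if $\ell(Q)=\delta\ell(R)$ and $B_Q\cap R\neq\varnothing$.}
\end{equation}

\begin{definition}\label{def:Osc}
For a doubling measure $\tau$ and a measurable function $b$, let
\begin{equation*}
\begin{split}
  \osc_{r,\tau}(b;B)&:=\inf_{\zeta\in\C}\Big(\fint_B\abs{b-\zeta}^r\ud\tau\Big)^{\frac1r},\\
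  \Norm{b}{\Osc^{p,q}(\tau)}&:=\Norm{\{\osc_{1,\tau}(b;B_Q)\}_{Q\in\mathscr D}}{\ell^{p,q}}.
\end{split}
\end{equation*}
\end{definition}

Two consequences of doubling will be used freely. Balls or cubes of size $\sim r$ at distance $\lesssim r$ have comparable measures, and only boundedly many cubes of side-length $r$ meet a ball of radius $\lesssim r$. Under \eqref{eq:perfect}, every doubling measure also satisfies
\begin{equation}\label{eq:RD}
  \tau(B(x,r))\lesssim(r/R)^\kappa\,\tau(B(x,R)),\qquad 0<r\leq R,
\end{equation}
for some $\kappa>0$. To see this, take $y$ with $2r\leq\rho(x,y)\leq Cr$. Then $B(x,r)$ and $B(y,r)$ are disjoint subsets of $B(x,(C+1)r)$ of comparable measure. So enlarging a radius by the factor $C+1$ multiplies the measure by at least a fixed number greater than one, and \eqref{eq:RD} follows by iteration.

\section{Proof of Proposition \ref{prop:change} on the change of measure}\label{sec:change}

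We need a Hardy-type inequality for sequences indexed by cubes. Its case $r=1$ is essentially from \cite{RS}; see also \cite[Section 4]{BS}.

\begin{lemma}\label{lem:Hardy}
Assume \eqref{eq:perfect}, let $\tau$ be doubling, and let $r\in[1,\infty)$. The operator
\begin{equation*}
  H_{r,\tau}\lambda(Q):=\Big(\fint_{B_Q}\Big(\sum_{R:\,\ell(R)\leq\ell(Q)/\delta}\abs{\lambda_R}1_R\Big)^r\ud\tau\Big)^{\frac1r}
\end{equation*}
is bounded on $\ell^{p,q}(\mathscr D)$ for all $p\in(1,\infty)$ and $q\in[1,\infty]$.
\end{lemma}

\begin{proof}
By (F3), it suffices to treat $q=p$. As $H_{r,\tau}\lambda$ increases with $r$, we may then assume $r\geq p$. For $j\geq-1$, let $\mathscr R_j(Q)$ consist of the cubes of side-length $\delta^j\ell(Q)$ that meet $B_Q$. They are disjoint, and each has measure $\lesssim\delta^{j\kappa}\tau(B_Q)$ by \eqref{eq:RD}. By Minkowski's inequality,
\begin{equation*}
  H_{r,\tau}\lambda(Q)
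  \leq\sum_{j\geq-1}\Big(\sum_{R\in\mathscr R_j(Q)}\abs{\lambda_R}^r\frac{\tau(R)}{\tau(B_Q)}\Big)^{\frac1r}
  \lesssim\sum_{j\geq-1}\delta^{j\kappa/r}\Big(\sum_{R\in\mathscr R_j(Q)}\abs{\lambda_R}^p\Big)^{\frac1p}.
\end{equation*}
The number of $Q$ with $R\in\mathscr R_j(Q)$ is bounded uniformly in $R$ and $j$. Hence the $j$th term has $\ell^p$ norm $\lesssim\delta^{j\kappa/r}\Norm{\lambda}{\ell^p}$, and we can sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:change}]
Write $b_Q:=\ave{b}^\tau_{B_Q}$ and $\alpha_Q:=\osc_{1,\tau}(b;B_Q)$. For $Q,R$ as in \eqref{eq:nested}, doubling gives $\abs{b_Q-b_R}\lesssim\alpha_R$. Let $Q\in\mathscr D_k$, let $x\in B_Q$ be a $\tau$-Lebesgue point of $b$, and let $R_j\in\mathscr D_j$ contain $x$. Then $b_{R_j}\to b(x)$ as $j\to\infty$, and therefore
\begin{equation*}
  \abs{b(x)-b_Q}\leq\abs{b_{R_{k-1}}-b_Q}+\sum_{j\geq k-1}\abs{b_{R_{j+1}}-b_{R_j}}
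  \lesssim\sum_{j\geq k-1}\alpha_{R_j}.
\end{equation*}
This holds $\tau$-a.e.\ on $B_Q$, and hence $\tau'$-a.e. Thus
\begin{equation*}
  \Big(\fint_{B_Q}\abs{b-b_Q}^r\ud\tau'\Big)^{\frac1r}\lesssim H_{r,\tau'}\alpha(Q),
\end{equation*}
and Lemma \ref{lem:Hardy} finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:comm} on singular values}\label{sec:comm}

In this section, operator norms and Schatten norms refer to $L^2(w)$, while kernels are taken with respect to $\mu$. An operator $U$ with kernel $u$ then has
\begin{equation}\label{eq:HS}
  \Norm{U}{S^2}^2=\iint\abs{u(x,y)}^2\ud\omega(x)\ud\sigma(y).
\end{equation}
Both bounds of the proposition rest on the next lemma, a form of the basic estimate for the nearly weakly orthonormal sequences of \cite{RS}.

\begin{lemma}\label{lem:tail}
Let $B_Q^*:=B(z_Q,C\ell(Q))$ for a fixed $C\geq c$. Let $0\leq\lambda\in\ell^{p,q}(\mathscr D)$, where $p\in(1,\infty)$ and $q\in[1,\infty]$. Suppose that each $U_Q$ has a kernel $u_Q$ that vanishes outside $B_Q^*\times B_Q^*$ and satisfies
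\begin{equation}\label{eq:size}
  \Big(\fint_{B_Q^*}\fint_{B_Q^*}\abs{u_Q(x,y)}^3\ud\omega(x)\ud\sigma(y)\Big)^{\frac13}\lesssim\frac{\lambda_Q}{\mu(Q)}.
\end{equation}
Then there are an enumeration $Q_1,Q_2,\ldots$ of the cubes with $\lambda_Q>0$ and a non-increasing sequence $\beta_i\geq\lambda_{Q_i}$ such that $\Norm{\beta}{\ell^{p,q}}\lesssim\Norm{\lambda}{\ell^{p,q}}$ and
\begin{equation*}
  \sum_{i\geq n}\abs{\pair{U_{Q_i}f}{g}}\lesssim\beta_n\Norm{f}{L^2(\omega)}\Norm{g}{L^2(\sigma)},\qquad n\geq1.
\end{equation*}
(If the list is finite, the terms with larger indices are read as zero.)
\end{lemma}

\begin{proof}
Let
\begin{equation*}
  \beta(Q):=\sum_{R\subseteq Q}\lambda_R\Big(\frac{\omega(R)}{\omega(Q)}+\frac{\sigma(R)}{\sigma(Q)}\Big).
\end{equation*}
Then $\lambda_Q\leq\beta(Q)\lesssim H_{1,\omega}\lambda(Q)+H_{1,\sigma}\lambda(Q)$, so $\Norm{\beta}{\ell^{p,q}}\lesssim\Norm{\lambda}{\ell^{p,q}}$ by Lemma \ref{lem:Hardy}. In particular, the cubes with $\lambda_Q>0$ can be listed so that $\beta_i:=\beta(Q_i)$ is non-increasing.

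Let $\tau\in\{\omega,\sigma\}$, and let $\mathscr E\subseteq\{Q_i:i\geq n\}$ be finite. The maximal cubes $P$ of $\mathscr E$ are disjoint, and so
\begin{equation*}
  \sum_{Q\in\mathscr E}\lambda_Q\tau(Q)\leq\sum_P\beta(P)\tau(P)\leq\beta_n\,\tau\Big(\bigcup\mathscr E\Big).
\end{equation*}
Given $h\geq0$, we apply this to cubes with $\inf_Qh>t$ and integrate over $t>0$. The result is Carleson's inequality
\begin{equation}\label{eq:Carleson}
  \sum_{i\geq n}\lambda_{Q_i}\tau(Q_i)\inf_{Q_i}h\leq\beta_n\int h\ud\tau.
\end{equation}

Let $f^*:=(M_\sigma\abs{fw}^{3/2})^{2/3}$ and $g^*:=(M_\omega\abs{g/w}^{3/2})^{2/3}$. By (F2), we have $\Norm{f^*}{L^2(\sigma)}\lesssim\Norm{f}{L^2(\omega)}$ and $\Norm{g^*}{L^2(\omega)}\lesssim\Norm{g}{L^2(\sigma)}$. By H\"older's inequality, \eqref{eq:size}, and \eqref{eq:A2},
\begin{equation*}
\begin{split}
  \abs{\pair{U_Qf}{g}}
  &=\Big|\iint u_Q(x,y)\,(g/w)(x)\,(fw)(y)\ud\omega(x)\ud\sigma(y)\Big| \\
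  &\lesssim\lambda_Q\frac{\omega(Q)\sigma(Q)}{\mu(Q)}\inf_Qf^*\,\inf_Qg^*
  \sim\lambda_Q\Big(\sigma(Q)^{\frac12}\inf_Qf^*\Big)\Big(\omega(Q)^{\frac12}\inf_Qg^*\Big).
\end{split}
\end{equation*}
Now sum over $Q=Q_i$, $i\geq n$, using Cauchy--Schwarz and then \eqref{eq:Carleson} with $(\tau,h)=(\sigma,(f^*)^2)$ and $(\tau,h)=(\omega,(g^*)^2)$.
\end{proof}

\begin{proof}[Proof of the upper bound \eqref{eq:upper}]
Let $b\in\Osc^{p,q}(\mu)$ and
\begin{equation*}
  \lambda_Q:=\Big(\fint_{B_Q}\fint_{B_Q}\abs{b(x)-b(y)}^3\ud\omega(x)\ud\sigma(y)\Big)^{\frac13}.
\end{equation*}
Adding and subtracting $\ave{b}^\mu_{B_Q}$, and applying Proposition \ref{prop:change} with $\tau=\mu$ and $\tau'\in\{\omega,\sigma\}$, we find that $\Norm{\lambda}{\ell^{p,q}}\lesssim\Norm{b}{\Osc^{p,q}(\mu)}$.

\emph{Step 1: Whitney blocks.}
Let $W_Q$ be the set of pairs $(x,y)$ such that $Q$ is the smallest cube with $x\in Q$ and $y\in B_Q$. These sets partition $\{(x,y):x\neq y\}$, and \eqref{eq:nested} shows that
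\begin{equation}\label{eq:W}
  W_Q=\bigcup_{R\subseteq Q,\ \ell(R)=\delta\ell(Q)}R\times(B_Q\setminus B_R).
\end{equation}
On $W_Q$ we have $\rho(x,y)\geq(c-2)\delta\ell(Q)$, and hence $\abs{K(x,y)}\lesssim\mu(Q)^{-1}$. So Lemma \ref{lem:tail} applies to the operators $U_Q$ with kernels
\begin{equation*}
  u_Q(x,y):=1_{W_Q}(x,y)(b(x)-b(y))K(x,y).
\end{equation*}
Let $Q_i$ and $\beta_i$ be as in the lemma. Then $U:=\sum_QU_Q$ converges weakly, and $\Norm{U}{}\lesssim\beta_1$.

We claim that $[b,T]=U$. The union of the $W_Q$ with $\ell(Q)>\delta^k$ equals $\bigcup_{R\in\mathscr D_k}R\times(X\setminus B_R)$. For test functions $f,g$, it thus follows from \eqref{eq:off} that
\begin{equation*}
  \pair{[b,T]f}{g}-\sum_{\ell(Q)>\delta^k}\pair{U_Qf}{g}
  =\sum_{R\in\mathscr D_k,\ R\cap\supp g\neq\varnothing}\pair{[b,T](1_{B_R}f)}{1_Rg}.
\end{equation*}
Since we may subtract any constant from $b$, each term on the right is bounded by
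\begin{equation*}
  2\Norm{T}{\bddlin(L^2(\mu))}\Norm{f}{\infty}\Norm{g}{\infty}\,\mu(B_R)\osc_{2,\mu}(b;B_R).
\end{equation*}
The sum of $\mu(B_R)\sim\mu(R)$ over these $R$ stays bounded as $k\to\infty$. The numbers $\osc_{2,\mu}(b;B_R)$, $R\in\mathscr D$, form an $\ell^{p,q}$ sequence by Proposition \ref{prop:change}, so their supremum over $\mathscr D_k$ tends to zero. This proves the claim.

\emph{Step 2: Approximation of one block.}
Given a real $N\geq1$, choose an integer $j\geq1$ with $\delta^{-jd}\sim N$. By \eqref{eq:sep}, $Q$ splits into $O(N)$ cubes $S$ of side-length $\delta^j\ell(Q)$. Let $F_{Q,N}$ have the kernel
\begin{equation*}
  1_{W_Q}(x,y)(b(x)-b(y))\sum_S1_S(x)K(z_S,y).
\end{equation*}
By \eqref{eq:W}, each $W_Q\cap(S\times X)$ is a product set, so each $S$ contributes an operator of rank at most two. On this set, $\rho(x,z_S)/\rho(x,y)\leq2\delta^{j-1}/(c-2)$, and so $\abs{K(x,y)-K(z_S,y)}\lesssim\delta^{j\eta}\mu(Q)^{-1}$ by \eqref{eq:Holder}. From \eqref{eq:HS}, H\"older's inequality, and \eqref{eq:A2}, we get
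\begin{equation}\label{eq:block}
  \operatorname{rank}F_{Q,N}\lesssim N,\qquad\Norm{U_Q-F_{Q,N}}{S^2}\lesssim N^{-\eta/d}\lambda_Q.
\end{equation}

\emph{Step 3: Distribution of the rank.}
Fix $\gamma\in(0,1)$ with $\theta:=\frac12+\frac{\gamma\eta}{d}>\frac1p$. Given $n\geq1$, let $F_i:=F_{Q_i,(n/i)^\gamma}$ for $i\leq n$, and write
\begin{equation*}
  U=\sum_{i\leq n}F_i+\sum_{i\leq n}(U_{Q_i}-F_i)+\sum_{i>n}U_{Q_i}.
\end{equation*}
Since $\sum_{i\leq n}(n/i)^\gamma\leq n/(1-\gamma)$, the first sum has rank at most $(L-1)n$ for a fixed integer $L$. The terms of the second sum are orthogonal in $S^2$, as their kernels are carried by the disjoint sets $W_{Q_i}$. The third sum has norm $\lesssim\beta_n$ by Lemma \ref{lem:tail}. Using $a_n(A)\leq n^{-1/2}\Norm{A}{S^2}$, \eqref{eq:block}, and $\lambda_{Q_i}\leq\beta_i$, we obtain
\begin{equation}\label{eq:key}
  a_{Ln}(U)\lesssim\beta_n+\Big(\frac1n\sum_{i\leq n}\Big(\frac in\Big)^{\frac{2\gamma\eta}{d}}\beta_i^2\Big)^{\frac12}
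  \lesssim\sum_{j\geq0}2^{-j\theta}\beta_{\lceil2^{-j}n\rceil}.
\end{equation}
In the last step we grouped the at most $2^{1-j}n$ indices with $2^{-j}n<i\leq2^{1-j}n$.

The sequence $n\mapsto\beta_{\lceil2^{-j}n\rceil}$ repeats each $\beta_i$ exactly $2^j$ times, so its $\ell^{p,q}$ norm is $\lesssim2^{j/p}\Norm{\beta}{\ell^{p,q}}$. Since $a_n(U)$ is non-increasing, $a_0(U)\lesssim\beta_1$, and $\theta>\frac1p$, we conclude that
\begin{equation*}
  \Norm{U}{S^{p,q}}\lesssim\sum_{j\geq0}2^{-j(\theta-\frac1p)}\Norm{\beta}{\ell^{p,q}}
  \lesssim\Norm{b}{\Osc^{p,q}(\mu)}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of the lower bound \eqref{eq:lower}]
Suppose that $[b,T]\in S^{p,q}$.

\emph{Step 1: Balls on which the kernel is almost constant.}
Apply non-degeneracy at the point $z_Q$ and the scale $A\ell(Q)$, where $A$ is large. This gives points $x_Q,y_Q$, one of which is $z_Q$, such that $\rho(x_Q,y_Q)\sim A\ell(Q)$ and $K_Q:=K(x_Q,y_Q)$ satisfies $\abs{K_Q}\gtrsim V(x_Q,y_Q)^{-1}$. By \eqref{eq:Holder} in each variable,
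\begin{equation*}
  \abs{K(x,y)-K_Q}\lesssim A^{-\eta}\abs{K_Q}\qquad\text{on }B(x_Q,c\ell(Q))\times B(y_Q,c\ell(Q)),
\end{equation*}
with a constant independent of $A$. Fix $A$ so that the left side is at most $\frac1{10}\abs{K_Q}$ and the two balls are at positive distance. One of these balls is $B_Q$, both have measure $\sim\mu(Q)$, and both lie in $B_Q^*=B(z_Q,C\ell(Q))$ for a fixed $C$. Also, $\abs{K_Q}\sim\mu(Q)^{-1}$.

\emph{Step 2: Three tests.}
Fix $N>0$, and let $E$ and $F$ be the intersections of $\{\abs b\leq N\}$ with the first and the second ball. With all integrals and averages taken with respect to $\mu$, let
\begin{equation*}
  D_Q:=\int_E\int_F\abs{b(x)-b(y)},\qquad I(f,g):=\iint(b(x)-b(y))f(y)g(x).
\end{equation*}
Assume that $D_Q>0$. Choose a unimodular function $s$ with $s\cdot(b-\ave b_E)=\abs{b-\ave b_E}$, and let $s_E:=\frac12(s-\ave s_E)1_E$. Then $\abs{s_E}\leq1_E$, $\int s_E=0$, and $\int bs_E=\frac12\int_E\abs{b-\ave b_E}$. Define $s_F$ in the same way. By the triangle inequality,
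\begin{equation*}
\begin{split}
  D_Q&\leq\mu(F)\int_E\abs{b-\ave b_E}+\mu(E)\mu(F)\abs{\ave b_E-\ave b_F}+\mu(E)\int_F\abs{b-\ave b_F}\\
  &=2\abs{I(1_F,s_E)}+\abs{I(1_F,1_E)}+2\abs{I(s_F,1_E)}.
\end{split}
\end{equation*}
So one of these three pairs, say $(f_Q,g_Q)$, has $\abs{I(f_Q,g_Q)}\geq\frac15D_Q$. By \eqref{eq:off} and Step 1, $\pair{[b,T]f_Q}{g_Q}$ differs from $K_QI(f_Q,g_Q)$ by at most $\frac1{10}\abs{K_Q}D_Q$. After multiplying $f_Q$ by a unimodular constant, we have
\begin{equation}\label{eq:test}
  \pair{[b,T]f_Q}{g_Q}\geq\tfrac1{10}\abs{K_Q}D_Q\gtrsim\frac{D_Q}{\mu(Q)},\qquad\abs{f_Q},\abs{g_Q}\leq1_{B_Q^*}.
\end{equation}
If $D_Q=0$, this holds with $f_Q=g_Q=0$.

\emph{Step 3: Duality.}
Let $\lambda\geq0$ be finitely supported with $\Norm{\lambda}{\ell^{p',q'}}\leq1$. Let $U_Q$ have the kernel $\lambda_Q\mu(Q)^{-1}f_Q(x)g_Q(y)$, and let $U:=\sum_QU_Q$. Each $U_Q$ has rank at most one and satisfies \eqref{eq:size}. Hence Lemma \ref{lem:tail}, with exponents $(p',q')$, gives $a_n(U)\lesssim\beta_{n+1}$ and $\Norm{U}{S^{p',q'}}\lesssim1$. By \eqref{eq:test}, (F4), and (F3),
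\begin{equation*}
  \sum_Q\lambda_Q\frac{D_Q}{\mu(Q)^2}\lesssim\tr([b,T]U)\leq\sum_na_n([b,T])a_n(U)\lesssim\Norm{[b,T]}{S^{p,q}},
\end{equation*}
uniformly in $N$. As $N\to\infty$, $D_Q$ increases to the integral of $\abs{b(x)-b(y)}$ over the product of the two balls, which is $\gtrsim\mu(Q)^2\osc_{1,\mu}(b;B_Q)$. Taking the supremum over $\lambda$ proves \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} on general commutators}\label{sec:main}

We treat all $w\in A_2(\mu)$ together, so that \eqref{it:w} needs no separate argument. The assumption on $\eta$ gives $\frac1d<\frac12+\frac\eta d$. With $\alpha_Q:=\osc_{1,\nu}(b;B_Q)$, Propositions \ref{prop:comm} and \ref{prop:change} therefore show that
\begin{equation}\label{eq:reduced}
  \Norm{[b,T]}{S^{p,q}(L^2(w))}\sim\Norm{\alpha}{\ell^{p,q}}\qquad\text{if $p\geq d$, $p>1$, and $q\in[1,\infty]$.}
\end{equation}
It remains to identify the right-hand side. The Poincar\'e inequality enters only through the next lemma.

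\begin{lemma}\label{lem:Poincare}
Let $\nu$ support the $(1,s)$-Poincar\'e inequality, let $\alpha\in\ell^{d,\infty}$, and let $g_k:=\delta^{-k}\sum_{Q\in\mathscr D_k}\alpha_Q1_Q$. Then, for all balls,
\begin{equation*}
  \osc_{1,\nu}(b;B(x,r))\lesssim r\liminf_{k\to\infty}\Big(\fint_{B(x,\Lambda r)}g_k^s\ud\nu\Big)^{\frac1s}.
\end{equation*}
\end{lemma}

\begin{proof}
The functions $(3-\delta^{-k}\rho(\cdot,z_R))_+$, $R\in\mathscr D_k$, have bounded overlap, and their sum is at least one. Dividing by this sum, we get a partition of unity by $O(\delta^{-k})$-Lipschitz functions $\phi_R$ that vanish outside $B(z_R,3\delta^k)$. Let $f_k:=\sum_{R\in\mathscr D_k}\ave b_R^\nu\phi_R$. For $Q\in\mathscr D_k$, we have
\begin{equation*}
  f_k-\ave b^\nu_{B_Q}=\sum_{R\in\mathscr D_k,\ R\subseteq B_Q}(\ave b_R^\nu-\ave b^\nu_{B_Q})\phi_R
  \qquad\text{on }B(z_Q,2\delta^k)\supseteq Q.
\end{equation*}
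This sum has boundedly many terms, and each coefficient is $O(\alpha_Q)$. Hence $\lip f_k\lesssim g_k$ and $\fint_Q\abs{b-f_k}\ud\nu\lesssim\alpha_Q$. Since $\sup_{Q\in\mathscr D_k}\alpha_Q\to0$, it follows that $f_k\to b$ in $L^1(\nu)$ on every ball. On any bounded set, $f_k$ agrees with a finite partial sum, which is Lipschitz on $X$. So we may apply the Poincar\'e inequality to the real and imaginary parts of $f_k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\eqref{it:B} and \eqref{it:BA}: By H\"older's inequality and Proposition \ref{prop:change} with $\tau=\tau'=\nu$ and $r=p$,
\begin{equation*}
\begin{split}
  \Norm{\alpha}{\ell^p}^p\sim\sum_Q\osc_{p,\nu}(b;B_Q)^p
  &\sim\sum_Q\fint_{B_Q}\fint_{B_Q}\abs{b(x)-b(y)}^p\ud\nu(x)\ud\nu(y)\\
  &=\iint\abs{b(x)-b(y)}^p\sum_{Q:\,x,y\in B_Q}\nu(B_Q)^{-2}\ud\nu(x)\ud\nu(y).
\end{split}
\end{equation*}
Fix $x\neq y$. The cubes in the last sum have $\ell(Q)\geq\rho(x,y)/(2c)$ and $\nu(B_Q)\sim\nu(B(x,\ell(Q)))$. There are boundedly many in each generation, and they include every $Q\ni x$ with $\ell(Q)\geq\rho(x,y)$. By \eqref{eq:RD}, the sum is thus comparable to $\nu(B(x,\rho(x,y)))^{-2}$, and to $\rho(x,y)^{-2d}$ if $\nu$ is Ahlfors $d$-regular. Both claims now follow from \eqref{eq:reduced}.

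\eqref{it:const}: If $b$ is constant, then $[b,T]=0$. Conversely, if $[b,T]\in S^p\subseteq S^d$, then $\alpha\in\ell^d$ by \eqref{eq:reduced}. Fix a ball $B$. If $Q$ meets $B$ and $\ell(Q)\leq1$, the lower dimension gives $\nu(Q)\lesssim\ell(Q)^d\nu(B(z_Q,2))\leq C_B\ell(Q)^d$. Therefore
\begin{equation*}
  \int_Bg_k^d\ud\nu\lesssim C_B\sum_{Q\in\mathscr D_k}\alpha_Q^d\to0\qquad\text{as }k\to\infty.
\end{equation*}
By Lemma \ref{lem:Poincare} with $s=d$, the oscillation of $b$ vanishes on every ball, so $b$ is constant a.e.

\eqref{it:Sob}: By \eqref{eq:reduced}, we must show that $\Norm{\alpha}{\ell^{d,\infty}}\sim\Norm{b}{\dot M^{1,d}(\nu)}$. Note that now $\nu(Q)\sim\ell(Q)^d$.

$\lesssim$: If $h$ satisfies \eqref{eq:Hajlasz}, then averaging over $B_Q\times B_Q$ gives $\alpha_Q\leq C\ell(Q)M_\nu h(x)$ for all $x\in Q$. Summing a geometric series and using (F2), we get for all $t>0$
\begin{equation*}
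\begin{split}
  \#\{Q:\alpha_Q>t\}=\int\sum_{Q\ni x:\,\alpha_Q>t}\frac{\ud\nu(x)}{\nu(Q)}
  &\lesssim\int\sum_{k:\,C\delta^kM_\nu h(x)>t}\delta^{-kd}\ud\nu(x)\\
  &\lesssim t^{-d}\int(M_\nu h)^d\ud\nu\lesssim t^{-d}\Norm{h}{L^d(\nu)}^d.
\end{split}
\end{equation*}

$\gtrsim$: We follow the idea of \cite{BS}. By homogeneity, assume that $\Norm{\alpha}{\ell^{d,\infty}}\leq1$. Then the sum of any $J$ of the numbers $\alpha_Q^d$ is $\lesssim\sum_{i\leq J}i^{-1}\leq1+\log J$. Fix $x_0\in X$, and let $X_m:=B(x_0,\delta^{-m})$ for $m\geq1$. By \eqref{eq:sep}, only $O(\delta^{-3md})$ cubes of generations $m+1,\ldots,2m$ meet $X_m$. Hence
\begin{equation*}
  \sum_{k=m+1}^{2m}\int_{X_m}g_k^d\ud\nu
  \lesssim\sum_{k=m+1}^{2m}\ \sum_{Q\in\mathscr D_k,\ Q\cap X_m\neq\varnothing}\alpha_Q^d\lesssim m.
\end{equation*}
So there are indices $k(m)>m$ such that the functions $1_{X_m}g_{k(m)}^s$ have norm $\lesssim1$ in $L^{d/s}(\nu)$. As $d/s>1$, a subsequence converges weakly to some $G\geq0$ with $\Norm{G}{L^{d/s}(\nu)}\lesssim1$. Then $h:=(M_\nu G)^{1/s}$ has $\Norm{h}{L^d(\nu)}\lesssim1$ by (F2), and Lemma \ref{lem:Poincare} gives
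\begin{equation*}
  \osc_{1,\nu}(b;B(x,r))\lesssim r\Big(\fint_{B(x,\Lambda r)}G\ud\nu\Big)^{\frac1s}\leq rh(x)
\end{equation*}
for all $x$ and $r$. Finally, let $x\neq y$ be $\nu$-Lebesgue points of $b$, and let $r:=\rho(x,y)$. Telescoping the averages of $b$, and using $B(y,r)\subseteq B(x,2r)$, we obtain
\begin{equation*}
\begin{split}
  \abs{b(x)-b(y)}
  &\lesssim\sum_{j\geq-1}\Big(\osc_{1,\nu}(b;B(x,2^{-j}r))+\osc_{1,\nu}(b;B(y,2^{-j}r))\Big)\\
  &\lesssim\rho(x,y)(h(x)+h(y)).
\end{split}
\end{equation*}
Thus $\Norm{b}{\dot M^{1,d}(\nu)}\lesssim1$, and the theorem is proved.
\end{proof}

\section{Final comments}\label{sec:comments}

The theorem under the $A_\infty$ relation and the scheme \eqref{eq:chain} are due to Hyt\"onen \cite{Hyt:Sp,Hyt:Osc}, who built on \cite{RS}. The proofs of the individual steps compare as follows.

\begin{enumerate}[\rm(a)]
  \item \emph{Change of measure.} In \cite{Hyt:Osc}, one compares the two oscillations on a single ball. This needs a reverse H\"older inequality and raises the exponent, which is then lowered again by adjacent dyadic systems and \cite[Proposition 11.3]{Hyt:Sp}. The pointwise bound in Section \ref{sec:change} replaces all three tools and never involves the density $\ud\nu/\ud\mu$. Recovering $b$ from the increments of its averages is a standard device; for the present function spaces it underlies the trace theorems of \cite{BS,BP}. We have only treated the range $p>1$, $q\geq1$ needed for the theorem, while \cite[Proposition 1.2]{Hyt:Osc} covers all positive exponents.

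  \item \emph{Upper bound.} The Whitney decomposition of the kernel and the ordering of cubes by Carleson averages come from \cite{RS}. There and in \cite{LXY}, the blocks are expanded into series of rank-one operators, using smoothness of the kernel of higher order. For H\"older kernels, \cite{Hyt:Sp,WZ} use the dyadic representation theorem instead. Our point is that disjointness of the blocks gives orthogonality in $S^2$, so that the single estimate \eqref{eq:key} reaches the full range $\frac1p<\frac12+\frac\eta d$, including the critical cases $1<d\leq2$. Bounding singular values by piecewise approximation of a kernel is a classical method of Birman and Solomyak \cite{BiSo}. The different argument of \cite{Hyt:Asymp} for $\mu=\nu$ and $d>2$ has the advantage of needing no kernel regularity.

  \item \emph{Lower bound.} The choice of two distant balls on which $K$ is almost constant, with absorption of the error, is taken from \cite{Hyt:LpLq,Hyt:Sp}, and the trace duality from \cite{RS}. The three explicit tests take the place of the approximate weak factorisation of \cite{Hyt:LpLq} or the complex median method of \cite{WZ}.

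  \item \emph{Weights.} We regard $w\ud\mu$ and $w^{-1}\ud\mu$ as two more doubling measures. As a result, neither Muckenhoupt's maximal theorem nor any weighted bound for $T$ is needed.

  \item \emph{Function spaces.} We claim no novelty for the ideas of Section \ref{sec:main}. The identity $\Osc^{d,\infty}=\dot M^{1,d}$ goes back to the appendix of \cite{CST} on $\R^d$. The use of Lipschitz partitions of unity and of a logarithmic bound to select good generations follows \cite{BS}, where $X$ is compact, and the final telescoping argument is standard \cite{HaKo}. The growing balls $X_m$ adapt this to unbounded spaces, so that the more general results of \cite{HK:W1p} are not required.
\end{enumerate}

\end{document}
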